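\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Cz}{\mathring C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}

\begin{document}
\title[Local deformation of scalar curvature and volume]{A Short Proof of the Local Deformation Theorem for Scalar Curvature and Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21}

\begin{abstract}
Corvino, Eichmair, and Miao proved that on a compact manifold with boundary whose metric is not $V$-static, small changes of the scalar curvature and of the volume can be realized together by a deformation that vanishes at the boundary. We give a short proof of their theorem, including its weighted estimates and its version with compact supports and higher regularity. Taking the cofactor tensor of the metric as the unknown makes the equation semilinear, with the Euclidean double divergence as its principal part in every chart. We invert this part by an explicit convolution and solve the equation in ordinary H\"older spaces, without loss of derivatives. On every thin collar of the boundary, the solution is bounded by the data on the same collar. The statements about weights and supports follow from this property.
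\end{abstract}

\maketitle

\section{Introduction}

Let $\Ob$ be a smooth compact manifold with boundary, of dimension $n\geq 2$ and with interior $\Omega$, and fix $\alpha\in(0,1)$. For a Riemannian metric $g$ on $\Ob$, let $\Theta(g)=(R(g),V(g))$ be the pair formed by its scalar curvature and its volume. We write $\mathcal S_g=(L_g,DV_g)$ for the linearization of $\Theta$ at $g$, which has the formal adjoint
\[
\mathcal S_g^*(\psi,a)=-(\Delta_g\psi)g+\nabla^2_g\psi-\psi\operatorname{Ric}(g)+\tfrac a2\, g .
\]
The metric $g$ is \emph{$V$-static} if $\mathcal S_g^*(\psi,a)=0$ for some non-zero $(\psi,a)\in C^2(\Omega)\times\R$.

In this paper, we give a new proof of the local deformation theorem of Corvino, Eichmair, and Miao \cite{cem}, in both of its forms. The first form involves Banach spaces $(\mathcal B_0,\|\cdot\|_0)$ and $(\mathcal B_2,\|\cdot\|_2)$ of data and of symmetric tensors that decay exponentially at $\p\Omega$. We recall their definition in Section \ref{sec:weights}, which is the only place where they are used.

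\begin{thm}[{\cite[Theorem 1.1]{cem}}]\label{thm:weighted}
Let $g$ be a $C^{4,\alpha}$ metric on $\Ob$ that is not $V$-static. Then there are $\epsilon,C>0$ with the following property. Every $(\sigma,\tau)\in\mathcal B_0$ with $\|(\sigma,\tau)\|_0<\epsilon$ equals $\Theta(\gamma)-\Theta(g)$ for a metric $\gamma$ such that $\gamma-g\in\mathcal B_2$ and $\|\gamma-g\|_2\le C\|(\sigma,\tau)\|_0$. The extension of $\gamma-g$ by zero is $C^{2,\alpha}$ across $\p\Omega$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{cem}}]\label{thm:compact}
Let $g_0$ be a $C^{k,\alpha}$ metric on $\Ob$, $k\ge4$, that is not $V$-static, and let $\Omega_0$ be an open set with compact closure in $\Omega$. Then there are a $C^{k,\alpha}$ neighborhood $\mathcal U$ of $g_0$ and $\epsilon,C>0$ with the following property. Suppose that $g\in\mathcal U$, that $\sigma\in C^{k-4,\alpha}(\Ob)$ is supported in $\Omega_0$, and that $\|\sigma\|_{C^{k-4,\alpha}}+|\tau|<\epsilon$. Then $(\sigma,\tau)=\Theta(\gamma)-\Theta(g)$ for a $C^{k-2,\alpha}$ metric $\gamma$ such that $\gamma-g$ has compact support in $\Omega$ and
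\[
\|\gamma-g\|_{C^{k-2,\alpha}}\le C\big(\|\sigma\|_{C^{k-4,\alpha}}+|\tau|\big).
\]
The metric $\gamma$ can be taken smooth whenever $g$ and $\sigma$ are smooth.
\end{thm}

We deduce both theorems from one statement that involves no weights. Let $\Cz^{\ell,\alpha}\subset C^{\ell,\alpha}(\Ob)$ be the closed subspace of functions, or tensor fields, that vanish on $\p\Omega$ together with their derivatives of order at most $\ell$. These are the ones whose extension by zero is $C^{\ell,\alpha}$. A \emph{defining function} is a function $d\ge0$ on $\Ob$ whose zero set is $\p\Omega$ and whose differential is nowhere zero on $\p\Omega$. It determines the collars $N_t=\{d\le t\}$.

\begin{thm}\label{thm:main}
Let $g_0$ be a $C^{k,\alpha}$ metric on $\Ob$, $k\ge2$, that is not $V$-static, and let $d$ be a $C^{k+1,\alpha}$ defining function. There are a $C^{k,\alpha}$ neighborhood $\mathcal U$ of $g_0$ and $\epsilon,t_0,C>0$ with the following property. For $g\in\mathcal U$ and $(\sigma,\tau)\in\Cz^{k-2,\alpha}\times\R$ with $\|\sigma\|_{C^{k-2,\alpha}}+|\tau|<\epsilon$, there is a metric $g+h$, $h\in\Cz^{k,\alpha}$, such that $\Theta(g+h)=\Theta(g)+(\sigma,\tau)$,
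\begin{equation}\label{eq:global}
\|h\|_{C^{k,\alpha}}\le C\big(\|\sigma\|_{C^{k-2,\alpha}}+|\tau|\big),
\end{equation}
and, for all $t\in(0,t_0]$,
\begin{equation}\label{eq:collar}
\|h\|_{C^{2,\alpha}(N_t)}\le C\|\sigma\|_{C^{0,\alpha}(N_t)},\qquad
\|h\|_{L^2(N_t)}\le C\|\sigma\|_{L^2(N_t)} .
\end{equation}
If $d$ and $g$ are smooth and $\sigma\in C^\infty_c(\Omega)$, then $h$ is smooth.
\end{thm}

Note that the metric need only be $C^{2,\alpha}$ here, and that $h$ is as regular as $g$.

The proof rests on two facts. First, in terms of the cofactor tensor $(\det\gamma)\gamma^{-1}$, the scalar curvature equation is semilinear, with principal part $\p_i\p_j u^{ij}$ in every chart. Second, this operator has an explicit fundamental solution supported in a cone, which we point into $\Omega$. A partition of unity then inverts the linearized problem up to a compact error, and the hypothesis on $g_0$ removes the finite-dimensional cokernel. Because all remaining terms are of lower order, \eqref{eq:collar} and the smoothness of $h$ can be read off from the equation.

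Local surjectivity of the scalar curvature map on closed manifolds is due to Fischer and Marsden \cite{fm}. The localized theory began with Corvino \cite{cor} and was developed by Corvino--Schoen \cite{cs}, Chru\'sciel--Delay \cite{cd}, and Delay \cite{delay}; the proof in \cite{cem} follows this line. It uses the structure of the kernel of $\mathcal S_g^*$ on subdomains, a weighted coercivity estimate, a variational problem, weighted Schauder estimates for a degenerate fourth order operator, and regularity theory for a quasi-linear fourth order equation. None of these steps is needed below. That method loses two derivatives of the metric, a loss which Chru\'sciel and Delay \cite{cd2} treat with smoothing operators.

The work closest to ours concerns solution operators with prescribed support, which go back to Reshetnyak \cite{resh} and Bogovski\u{\i} \cite{bog}. Fundamental solutions supported in a cone were used by Oh--Tataru \cite{ot} for the divergence and by Mao--Tao \cite{mt} for the double divergence, and Mao--Tao also patch them with a partition of unity. Such operators have been applied to gluing near the Euclidean metric \cite{mt,mot} and near the hyperbolic metric \cite{ccn,mar}. Isett, Mao, Oh, and Tao \cite{imot} construct them in Sobolev spaces for a large class of operators with variable coefficients, including $L_g$, by solving ODE systems along curves and averaging over the curves. They also announce results for rough coefficients and non-linear applications. N\"utzi \cite{nutzi} constructs a homotopy for the de Rham complex that preserves vanishing on collars and satisfies polynomially weighted estimates.

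We take the conic kernel and the idea of using it from these papers. We need only the constant coefficient case, and we prove the estimates that we use. The semilinear form of the scalar curvature is also classical: it is the spatial analogue of the Landau--Lifshitz form of the Einstein equations \cite[\S96]{ll}. What we add is the use of this form for the deformation problem, the estimates \eqref{eq:collar}, and the reduction of the exponentially weighted estimates to them. Beyond elementary real and functional analysis, we rely only on interior regularity for scalar second order elliptic equations and on the fact that a compact perturbation of an isomorphism is Fredholm of index zero.

In Section \ref{sec:div}, we establish the two facts above. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and deduce Theorems \ref{thm:weighted} and \ref{thm:compact} in Section \ref{sec:cons}. The applications to gluing given in \cite{cem} are not revisited.

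\section{Scalar curvature and the double divergence}\label{sec:div}

Fix a smooth background metric $b$ on $\Ob$ with connection $\nabla$. Norms on $\Ob$ and its subsets refer to $b$ unless we say otherwise. The constant $C$ may change from line to line, but it never depends on $t$.

\subsection{The cofactor tensor}

For a metric $\gamma$, put
\[
J(\gamma)=\frac{\det\gamma}{\det b},\qquad U(\gamma)^{ij}=J(\gamma)\,\gamma^{ij}.
\]
In a $b$-orthonormal frame, $U$ is the cofactor matrix of $\gamma$, and $\gamma=(\det U)^{1/(n-1)}U^{-1}$. Thus $\gamma\mapsto U(\gamma)$ is a diffeomorphism between the bundles of positive definite symmetric tensors of types $(0,2)$ and $(2,0)$.

\begin{lemma}[{Cf. \cite[\S96]{ll}}]\label{lem:cof}
There is a smooth function $F$ such that for every $C^2$ metric $\gamma$,
\[
J(\gamma)R(\gamma)=-\nabla_i\nabla_jU(\gamma)^{ij}+F(x,\gamma,\nabla\gamma).
\]
\end{lemma}

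\begin{proof}
Up to a smooth function of $(x,\gamma,\nabla\gamma)$, the scalar curvature is equal to $(\gamma^{ip}\gamma^{jq}-\gamma^{ij}\gamma^{pq})\nabla_i\nabla_j\gamma_{pq}$. The formulas for the derivatives of the determinant and of the inverse give
\[
-\nabla_jU(\gamma)^{ij}=J(\gamma)(\gamma^{ip}\gamma^{jq}-\gamma^{ij}\gamma^{pq})\nabla_j\gamma_{pq}.
\]
Apply $\nabla_i$ and compare.
\end{proof}

Given a metric $g$ and a symmetric $(2,0)$-tensor $u$ with $U(g)-u>0$, we define the metric $\gamma=\gamma(g,u)$ by $U(\gamma)=U(g)-u$. By Lemma \ref{lem:cof}, the quantity $J(\gamma)(R(\gamma)-R(g))-\nabla_i\nabla_ju^{ij}$ equals
\[
F(x,\gamma,\nabla\gamma)-F(x,g,\nabla g)-\big(J(\gamma)-J(g)\big)R(g).
\]
The fundamental theorem of calculus along $su$, $0\le s\le1$, therefore gives
\begin{align}
\gamma-g&=M\cdot u,\label{eq:M}\\
J(\gamma)\big(R(\gamma)-R(g)\big)&=\nabla_i\nabla_ju^{ij}+A\cdot\nabla u+B\cdot u.\label{eq:semi}
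\end{align}
Here the tensor $M$ is a smooth function of $(x,g,u)$ and is invertible at $u=0$. The tensor $A$ is a smooth function of $(x,g,\nabla g,u,\nabla u)$, and $B$ is a smooth function of these variables and $R(g)$.

\subsection{A fundamental solution supported in a cone}

Choose $\omega\in C^\infty(\mathbb S^{n-1})$ with integral $1$ and with support in the cone $\Gamma=\{z\in\R^n:|z|\le2z^n\}$. Let
\[
K^{ij}(z)=\omega\Big(\frac z{|z|}\Big)\frac{z^iz^j}{|z|^n}.
\]
This kernel is supported in $\Gamma$, smooth away from $0$, and homogeneous of degree $2-n$. In particular, $K$ and $\p K$ are locally integrable. Let $Q=(-r,r)^n$ be a cube, and let $Q_t=Q\cap\{0\le x^n\le t\}$. Functions on $Q$ are extended to $\R^n$ by zero.

\begin{lemma}[{Cf. \cite[Section 2]{mt}, \cite{mot,imot}}]\label{lem:cone}
Let $f\in C^{\ell,\alpha}$, $\ell\ge0$, have compact support in $Q$, and let $v=K*f$.
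\begin{enumerate}
\item[a)] We have $\p_i\p_jv^{ij}=f$ and $\|v\|_{C^{\ell+2,\alpha}(Q)}\le C\|f\|_{C^{\ell,\alpha}(Q)}$.
\item[b)] The map $f\mapsto v$ extends to a compact operator $L^2(Q)\to H^1(Q)$.
\item[c)] If $f$ vanishes on $\{x^n\le0\}$, then so does $v$, and for $0<t<r$,
\begin{gather*}
\|v\|_{C^{2,\alpha}(Q_t)}+t^{-\alpha}\|v\|_{C^{1,\alpha}(Q_t)}\le C\|f\|_{C^{0,\alpha}(Q_t)},\\
\|v\|_{H^1(Q_t)}\le Ct\,\|f\|_{L^2(Q_t)}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $\eta\in C_c^\infty(\R^n)$, polar coordinates give
\[
\int_{\R^n}K^{ij}\p_i\p_j\eta=\int_{\mathbb S^{n-1}}\omega(\theta)\int_0^\infty s\,\frac{d^2}{ds^2}\eta(s\theta)\,ds\,d\theta=\eta(0).
\]
Hence $\p_i\p_jv^{ij}=f$. The inequality is the classical H\"older estimate for potentials; a proof is included in Appendix \ref{sec:holder}.

b) By Young's inequality, the convolutions with $K$ and $\p K$ are norm limits on $L^2(Q)$ of operators with bounded kernels, and these are compact.

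c) Since $K$ is supported in $\{z^n\ge0\}$, the values of $v$ on a half-space $\{x^n\le t\}$ depend only on the values of $f$ there. In particular, $v=0$ on $\{x^n\le0\}$. We may also replace $f$ by the reflected function
\[
f\big(x^1,\dots,x^{n-1},\min\{x^n,2t-x^n\}\big)
\]
without changing $v$ on $Q_t$. This function has compact support in $2Q$, and its $C^{0,\alpha}$ norm is at most $\|f\|_{C^{0,\alpha}(Q_t)}$. Part a) on $2Q$ gives the $C^{2,\alpha}$ bound. Since $Q_t$ is convex and $v$, $\p v$, $\p^2v$ vanish on $\{x^n=0\}$, we have
\[
\|v\|_{C^{1,\alpha}(Q_t)}\le C\|v\|_{C^2(Q_t)}\le Ct^\alpha\|v\|_{C^{2,\alpha}(Q_t)}.
\]
Finally, if $x,y\in Q_t$ and $x-y\in\Gamma$, then $|x-y|\le2t$. The $H^1$ bound thus follows from Young's inequality and $\int_{|z|\le2t}(|K|+|\p K|)\le Ct$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The approximate inverse}

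Cover $\Ob$ by finitely many $C^{k+1,\alpha}$ charts $O_\nu$, each of which extends to a neighborhood of its closure and is of one of two kinds. An interior chart has closure in $\Omega$ and is identified with a cube $Q$. A boundary chart is identified with a half-cube $Q\cap\{x^n\ge0\}$ in such a way that $x^n=d$. If $d$ is smooth, we take the charts to be smooth.

For small $t$, the collar $N_t$ misses the interior charts and meets each boundary chart in the convex set $Q_t$. Hence the H\"older and Sobolev norms on $N_t$ used below are equivalent, uniformly in $t$, to the sums of the corresponding Euclidean norms on these sets.

Let $\{\chi_\nu\}$ be a smooth partition of unity subordinate to the cover. Let $\zeta_\nu$ be smooth, compactly supported in $O_\nu$, and equal to $1$ on the support of $\chi_\nu$. For $f\in\Cz^{k-2,\alpha}$, the function $\chi_\nu f$ extends by zero to a $C^{k-2,\alpha}$ function with compact support in $Q$. We define
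\[
v_\nu=K*(\chi_\nu f),\qquad Pf=\sum_\nu\zeta_\nu\,v_\nu^{ij}\,\p_i\otimes\p_j ,
\]
where each term is computed in its own chart. By Lemma \ref{lem:cone}, the operator $P:\Cz^{k-2,\alpha}\to\Cz^{k,\alpha}$ is bounded. Since $\zeta_\nu\p_i\p_jv_\nu^{ij}=\chi_\nu f$, we have
\begin{equation}\label{eq:param}
\nabla_i\nabla_j(Pf)^{ij}=f+\sum_\nu D_\nu v_\nu ,
\end{equation}
where $D_\nu$ is a \emph{first order} operator with $C^{k-2,\alpha}$ coefficients compactly supported in $O_\nu$. These coefficients involve only $\zeta_\nu$ and the Christoffel symbols of $b$, so they are smooth if $d$ is smooth.

\subsection{The linearized equation}

Let $\Y=\Cz^{k-2,\alpha}\times\R$. A subscript $0$ on $J,M,A,B$ denotes the value at $g=g_0$, $u=0$. By \eqref{eq:M} and \eqref{eq:semi}, the linearization $T:\Cz^{k,\alpha}\to\Y$ of $u\mapsto\Theta(\gamma(g_0,u))$ at $u=0$ is
\begin{equation}\label{eq:T}
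\begin{split}
Tu&=\mathcal S_{g_0}(M_0\cdot u)\\
&=\Big(J_0^{-1}\big(\nabla_i\nabla_ju^{ij}+A_0\cdot\nabla u+B_0\cdot u\big),\ DV_{g_0}(M_0\cdot u)\Big).
\end{split}
\end{equation}

\begin{prop}\label{prop:lin}
There is a finite-dimensional space $W$ of smooth symmetric $(2,0)$-tensors with compact support in $\Omega$ such that
\[
\Cz^{k-2,\alpha}\times W\to\Y,\qquad (f,w)\mapsto T(Pf+w),
\]
has a bounded right inverse $G$.
\end{prop}

\begin{proof}
Define $\Lambda:\Y\to\Y$ by $\Lambda(f,s)=TPf$. By \eqref{eq:param} and \eqref{eq:T}, $\Lambda$ differs from the isomorphism $(f,s)\mapsto(J_0^{-1}f,s)$ by an operator of rank one and by terms of order at most one in the $v_\nu$. This difference is compact on $\Y$ by Lemma \ref{lem:cone}\,a) and the Arzel\`a--Ascoli theorem. By Lemma \ref{lem:cone}\,b), it extends to a compact operator on the Hilbert space $\HH=L^2(\Omega,d\mu_{g_0})\times\R$. Thus $\Lambda$ is Fredholm of index zero on both spaces.

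Let $Z$ be the orthogonal complement of $\Lambda\HH$ in $\HH$. Since $\Y$ is dense in $\HH$, the subspace $\Y\cap Z^\perp$ has codimension $\dim Z$ in $\Y$. It contains $\Lambda\Y$, whose codimension is
\[
\dim\ker(\Lambda|_\Y)\le\dim\ker(\Lambda|_\HH)=\dim Z .
\]
Therefore $\Lambda\Y=\Y\cap Z^\perp$.

Suppose that $(\psi,a)\in Z$ is orthogonal to $Tw$ for every smooth $w$ with compact support in $\Omega$. Take $w=\eta\,b^{-1}$ with $\eta\in C^\infty_c(\Omega)$ in \eqref{eq:T}. We find that $\xi=J_0^{-1/2}\psi\in L^2$ is a distributional solution of an equation
\[
\Delta_b\xi=\operatorname{div}_b(\xi X)+c\,\xi+e,\qquad X\in C^{1,\alpha},\quad c,e\in C^{0,\alpha}.
\]
The right side lies in $H^{-1}_{\rm loc}$, so $\xi\in H^1_{\rm loc}$. Interior regularity for weak solutions then gives $\xi\in C^{2,\alpha}_{\rm loc}$, and so $\psi\in C^2(\Omega)$. We may now integrate by parts to obtain
\[
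\int_\Omega\big\langle\mathcal S^*_{g_0}(\psi,a),M_0\cdot w\big\rangle_{g_0}\,d\mu_{g_0}=0
\]
for all $w$. As $M_0$ is invertible, $\mathcal S_{g_0}^*(\psi,a)=0$. Since $g_0$ is not $V$-static, $(\psi,a)=0$.

It follows that the orthogonal projections of the $Tw$ to $Z$ span $Z$. Choose a finite-dimensional $W$ such that $TW$ projects onto $Z$. Then $\Y=\Lambda\Y+TW$, so the map in the statement is onto. Its kernel is finite-dimensional, so it has a bounded right inverse.
\end{proof}

\subsection{The non-linear problem}

For $y\in\Y$, write $Gy=(f,w)$ and $u=Pf+w$, and set
\[
\Phi_g(y)=\Theta(\gamma(g,u))-\Theta(g).
\]
This lies in $\Y$ by \eqref{eq:semi}. Composition with a smooth function is a smooth operation on H\"older spaces, so $\Phi_g(y)$ is a $C^1$ function of $(g,y)\in C^{k,\alpha}\times\Y$ near $(g_0,0)$. Moreover, $\Phi_g(0)=0$ and $D\Phi_{g_0}(0)=\mathrm{Id}$. Choose $\mathcal U$ and $\epsilon$ so small that, for $g\in\mathcal U$ and $\|y\|_\Y\le2\epsilon$, we have $\|D\Phi_g(y)-\mathrm{Id}\|\le\frac12$, together with uniform bounds for $J(\gamma)$ and $M$ in $C^{k,\alpha}$ and for $A$ and $B$ in $C^{k-2,\alpha}$.

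If $\|(\sigma,\tau)\|_\Y<\epsilon$, then $y\mapsto y-\Phi_g(y)+(\sigma,\tau)$ is a contraction of the closed ball of radius $2\|(\sigma,\tau)\|_\Y$. Let $y$ be its fixed point, let $f,w,u,\gamma$ be the associated objects, and put $h=\gamma-g=M\cdot u\in\Cz^{k,\alpha}$. Then $\Theta(g+h)=\Theta(g)+(\sigma,\tau)$, and \eqref{eq:global} holds.

\subsection{Estimates on collars and smoothness}

By \eqref{eq:semi} and \eqref{eq:param}, the solution satisfies
\begin{equation}\label{eq:f}
f=J(\gamma)\sigma-\nabla_i\nabla_jw^{ij}-\sum_\nu D_\nu v_\nu-A\cdot\nabla u-B\cdot u .
\end{equation}
Since $W$ is finite-dimensional, all of its elements vanish on $N_t$ for small $t$. On such a collar, $f-J(\gamma)\sigma$ is a linear combination of the $v_\nu$ and $\p v_\nu$ from the boundary charts, with coefficients that are uniformly bounded in $C^{0,\alpha}$. Lemma \ref{lem:cone}\,c) gives
\begin{align*}
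\|f\|_{C^{0,\alpha}(N_t)}&\le C\|\sigma\|_{C^{0,\alpha}(N_t)}+Ct^\alpha\|f\|_{C^{0,\alpha}(N_t)},\\
\|f\|_{L^2(N_t)}&\le C\|\sigma\|_{L^2(N_t)}+Ct\,\|f\|_{L^2(N_t)}.
\end{align*}
For $t\le t_0$, with $t_0$ independent of $g$, $\sigma$, and $\tau$, we can absorb the last terms. Since $h=M\cdot Pf$ on $N_t$, another application of Lemma \ref{lem:cone}\,c) proves \eqref{eq:collar}.

Finally, let $d$ and $g$ be smooth and let $\sigma\in C_c^\infty(\Omega)$. The estimates just proved show that $f$ vanishes near $\p\Omega$. If $f\in C^{\ell,\alpha}$, then $v_\nu$ and $u$ are $C^{\ell+2,\alpha}$ by Lemma \ref{lem:cone}\,a), and so $f\in C^{\ell+1,\alpha}$ by \eqref{eq:f}. By induction, $f$, $u$, and $h$ are smooth. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Supports and weights: Proofs of Theorems \ref{thm:weighted} and \ref{thm:compact}}\label{sec:cons}

\subsection{Compact supports}

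\begin{proof}[Proof of Theorem \ref{thm:compact}]
Apply Theorem \ref{thm:main} with $k-2$ in place of $k$ and with a smooth defining function. Choose $t\in(0,t_0]$ so that $N_t$ misses $\Omega_0$. Then $h=0$ on $N_t$ by \eqref{eq:collar}, and $\gamma=g+h$ has all the required properties.
\end{proof}

\subsection{The weighted spaces}\label{sec:weights}

Let $g$ be as in Theorem \ref{thm:weighted}. In this subsection, derivatives, balls, and norms refer to $g$; this affects \eqref{eq:global} and \eqref{eq:collar} only through the constant. The normal exponential map of $\p\Omega$ is $C^{3,\alpha}$, so there is a $C^{3,\alpha}$ defining function $d$ that agrees near $\p\Omega$ with the distance to $\p\Omega$.

The weights $\rho$ and $\phi$ of \cite[Section 3.1]{cem} are positive continuous functions on $\Omega$ with $B(x,\phi(x))\subset\Omega$, and with $\rho=e^{-1/d}$ and $\phi=d^2$ near $\p\Omega$. Write $B_x=B(x,\phi(x)/2)$, and for $\ell\in\{0,2\}$ put
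\begin{equation}\label{eq:wnorm}
|u|_\ell=\sup_{x\in\Omega}\ \frac{\phi(x)^{4+\frac n2+\alpha}}{\rho(x)^{1/2}}
\Big(\sum_{j=0}^\ell\phi(x)^{j-\ell-\alpha}\sup_{B_x}|\nabla^ju|+[\nabla^\ell u]_{\alpha;B_x}\Big).
\end{equation}
In the notation of \cite{cem}, this is the norm of $C^{\ell,\alpha}_{\phi,\varphi}$ with $\varphi=\phi^{4-\ell+n/2}\rho^{-1/2}$. The spaces $\mathcal B_0$ and $\mathcal B_2$ of \cite[Section 3.4]{cem} are defined by the norms
\[
\|(\sigma,\tau)\|_0=|\tau|+\|\rho^{-1/2}\sigma\|_{L^2}+|\sigma|_0,\qquad
\|h\|_2=\|\rho^{-1/2}h\|_{L^2}+|h|_2 .
\]
Near $\p\Omega$, the factor in front of the parenthesis in \eqref{eq:wnorm} equals $1/m(d(x))$, where
\[
m(t)=t^{-(8+n+2\alpha)}e^{-1/(2t)}.
\]
This factor is the same for $\ell=0$ and $\ell=2$, which is why \eqref{eq:collar} suffices.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
We use Theorem \ref{thm:main} with $k=2$, $g_0=g$, and the function $d$ above. Note that $m(t)\to0$ and $m(t\pm t^2)/m(t)\to e^{\pm1/2}$ as $t\to0$. Fix $0<t_1<\frac12\min\{t_0,1\}$ so small that $N_{2t_1}$ is a geodesic collar on which $d$, $\rho$, and $\phi$ have the stated form, and so that on $(0,2t_1]$ the function $m$ is increasing and satisfies
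\begin{equation}\label{eq:m}
m(t-t^2)\le\tfrac23\,m(t),\qquad m(t+t^2)\le2\,m(t).
\end{equation}
On $\{d\ge t_1\}$, the weights are bounded above and below by positive constants. Let $\delta=\|(\sigma,\tau)\|_0$.

\emph{The data.} If $0<s=d(x)\le2t_1$, then $|\sigma(x)|\le\delta s^{2\alpha}m(s)$. Let $0<d(y)\le s$. If $y\in B_x$, the H\"older quotient of $\sigma$ at the pair $x,y$ is at most $\delta m(s)$. Otherwise, it is at most $2\delta s^{2\alpha}m(s)/(s^2/2)^\alpha\le4\delta m(s)$. Thus $\sigma\in\Cz^{0,\alpha}$, with $\|\sigma\|_{C^{0,\alpha}}\le C\delta$ and $\|\sigma\|_{C^{0,\alpha}(N_t)}\le C\delta m(t)$ for $t\le2t_1$. For small $\delta$, Theorem \ref{thm:main} therefore gives a solution $\gamma=g+h$, $h\in\Cz^{2,\alpha}$, with
\begin{equation}\label{eq:hm}
\|h\|_{C^{2,\alpha}}\le C\delta,\qquad \|h\|_{C^{2,\alpha}(N_t)}\le C\delta\,m(t)\quad(0<t\le2t_1).
\end{equation}
It remains to show that $\|h\|_2\le C\delta$. The first bound in \eqref{eq:hm} takes care of the region $\{d\ge t_1\}$.

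\emph{The H\"older norm.} We claim that
\begin{equation}\label{eq:lower}
\sup_{N_t}|\nabla^jh|\le C\delta\,t^{2(2+\alpha-j)}m(t)\qquad(j=0,1,2,\quad 0<t\le2t_1).
\end{equation}
The right side increases with $t$, so it suffices to consider a point $x$ with $d(x)=t$. Let $s_0=t$ and $s_{i+1}=s_i-s_i^2$, and let $x_i$ be the point with $d(x_i)=s_i$ on the normal geodesic from $x$ to $\p\Omega$. Then $s_i\to0$, so $|\nabla^jh|(x_i)\to0$, and $\sum_im(s_i)\le3m(t)$ by \eqref{eq:m}. By \eqref{eq:hm}, $|\nabla^2h|$ changes by at most $C\delta t^{2\alpha}m(s_i)$ from $x_i$ to $x_{i+1}$. Summing over $i$ proves \eqref{eq:lower} for $j=2$. The cases $j=1$ and $j=0$ follow in turn by the same summation, since $|\nabla^jh|$ changes by at most $t^2\sup_{N_{s_i}}|\nabla^{j+1}h|$ from $x_i$ to $x_{i+1}$.

If $d(x)=t\le t_1$, then $B_x\subset N_{t+t^2}$. By \eqref{eq:m}, \eqref{eq:hm}, and \eqref{eq:lower}, the parenthesis in \eqref{eq:wnorm}, with $u=h$ and $\ell=2$, is at most $C\delta m(t)$. Hence $|h|_2\le C\delta$.

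\emph{The $L^2$ norm.} We integrate over the family of collars, a device used for the coercivity estimate in \cite{cor,cem}. Since $e^{1/s}=e^{1/t_1}+\int_s^{t_1}t^{-2}e^{1/t}\,dt$ for $0<s\le t_1$, Tonelli's theorem gives
\[
\int_{N_{t_1}}\rho^{-1}|h|^2\,d\mu_g=e^{1/t_1}\|h\|^2_{L^2(N_{t_1})}+\int_0^{t_1}t^{-2}e^{1/t}\,\|h\|_{L^2(N_t)}^2\,dt .
\]
The same identity holds for $\sigma$. By the second estimate in \eqref{eq:collar}, the left side is therefore at most $C\int_{N_{t_1}}\rho^{-1}\sigma^2\,d\mu_g\le C\delta^2$.
\end{proof}

\appendix

\section{The H\"older estimate}\label{sec:holder}

We recall the standard dyadic proof of the inequality in Lemma \ref{lem:cone}\,a). Convolution commutes with differentiation, so we may take $\ell=0$. Choose $\beta\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_{i\in\mathbb Z}\beta(2^iz)=1$ for $z\ne0$. Put $K_\lambda(z)=\beta(z/\lambda)K(z)$ and $v_\lambda=K_\lambda*f$. On $Q$ we have $v=\sum_\lambda v_\lambda$, where $\lambda$ runs over the integer powers of $2$ below a constant that depends on $Q$.

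The kernel $K_\lambda$ is supported in $\{|z|\le C\lambda\}$, and $\|\p^jK_\lambda\|_{L^1}\le C\lambda^{2-j}$ by homogeneity. For $j\ge1$, the integral of $\p^jK_\lambda$ vanishes, so that
\[
\p^jv_\lambda(x)=\int\p^jK_\lambda(z)\big(f(x-z)-f(x)\big)\,dz .
\]
It follows that $|v_\lambda|\le C\lambda^2\sup|f|$ and $|\p^jv_\lambda|\le C\lambda^{2+\alpha-j}[f]_\alpha$ for $j=1,2,3$. Hence the series converges in $C^2$, with $\|v\|_{C^2(Q)}\le C\|f\|_{C^{0,\alpha}}$. For $x,y\in Q$ at distance $s>0$,
\[
|\p^2v(x)-\p^2v(y)|\le C[f]_\alpha\Big(\sum_{\lambda\le s}\lambda^\alpha+s\sum_{\lambda>s}\lambda^{\alpha-1}\Big)\le C[f]_\alpha\,s^\alpha ,
\]
which proves the estimate.

\end{document}
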